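# Residues and the intersection cohomology $\mathcal D$-module of an arbitrary variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli described the intersection cohomology $\mathcal D$-module of a curve by the vanishing of residues, and asked for a generalization to higher dimension. We give a residue criterion in every dimension and codimension, for arbitrary singularities, over any field of characteristic zero. The residues are twisted by a Gaussian, and the twist cannot be omitted. For isolated singularities we determine exactly what residues along chains of points detect. This answers Yekutieli's question about such residues, in general negatively.

## 1. Introduction

Let $k$ be a field of characteristic $0$ and $Y$ a smooth $k$-variety of dimension $n$. Let $X\subset Y$ be a reduced closed subscheme of pure dimension $m\ge1$ and codimension $c$. We use right $\mathcal D$-modules and put
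$$M=\mathcal H^c_X(\omega_Y).$$
The *intersection cohomology module* $L$ of Brylinski and Kashiwara [BrK] is the smallest $\mathcal D_Y$-submodule of $M$ that agrees with $M$ at the generic points of $X$. We want equations for $L$ inside $M$.

### Previous results

- For a **curve**, Yekutieli [Y, last section] proved that $a\in L_x$ if and only if every multiple $ah$, $h\in\mathcal O_{Y,x}$, has zero residue on every branch at $x$. He also described all submodules of $M$. His paper ends with the problem of generalizing this to $\dim X>1$.
- For **complete intersections with isolated singularities** over $\mathbb C$, Vilonen [Vi] characterized $L$ by the vanishing of periods near the singular point. Bitoun [Bi] extended this to the modules between $L$ and $M$, for isolated hypersurface singularities.
- For general complex $X$, Barlet and Kashiwara [BaK] gave *generators* of $L$. Torrelli [To] characterized the equality $L=M$ for complete intersections. Hartshorne and Polini [HP] computed $M/L$ for cones over smooth varieties.

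I know of no earlier residue or period criterion that covers non-isolated singularities.

### The residue map

The question is local, so assume $Y$ is affine. Write $O=\mathcal O(Y)$ and $D=\mathcal D(Y)$, and identify quasi-coherent sheaves on $Y$ with their global sections.

Choose a nowhere dense closed set $Z\subset X$ containing the singular locus, and put $U=X\setminus Z$. Choose a projective resolution $\tilde X\to X$ that is an isomorphism over $U$, and such that the preimage $E=\bigcup E_i$ of $Z$ is a simple normal crossing divisor. Let $f:\tilde X\to Y$ be the induced map, and put $E_I=\bigcap_{i\in I}E_i$. We allow poles along $Z$ by working in
$$M^\circ=\Gamma(Y\setminus Z,M)\supset M\supset L .$$
The Cousin complex of $\omega_Y$ shows that $M^\circ=M$ if $Z$ has codimension at least $2$ in $X$.

To $g\in O$ we attach two $O$-flat left $D$-modules $G$. Each has a distinguished element $\mathbf e$ and a field of scalars $K$.

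- *Global type:* $G=O\,\mathbf e$, with $\mathbf e=e^{g}$ and $K=k$.
- *Local type* at a closed point $x\in X$: $G=\widehat{\mathcal O}_{Y,x}((u))\,\mathbf e$, with $\mathbf e=e^{g/u}$ and $K=k(x)((u))$.

For a smooth variety $W$ mapping to $Y$, let $H^i(W,G)$ be the hypercohomology of $\Omega_W^\bullet\otimes_OG$. The differential is $d+dg$, respectively $d+dg/u$. Define
$$T:\ M^\circ\xrightarrow{\ \rho\ }H^m(U,G)\xrightarrow{\ \partial\ }H^{m+1}_E(\tilde X,G).$$
Here $\rho$ is the Leray residue, recalled in §2, and $\partial$ is the connecting map. For local type, $T$ extends to the stalk $M^\circ_x$.

This map is explicit. By enlarging $Z$ one can arrange that $U$ is affine with trivial conormal bundle. The completion of $Y\setminus Z$ along $U$ then has coordinate ring $\mathcal O(U)[[s_1,\dots,s_c]]$. Let $\sigma$ be the inclusion of $\mathcal O(U)$ in this ring, and let $\operatorname{Res}_\sigma:M^\circ\to\Omega^m(U)$ take the coefficient of $ds_1\cdots ds_c/s_1\cdots s_c$. We will show that
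$$T(a)=\pm\Big[\sum_i\delta_{\xi_i}\operatorname{Res}_\sigma\big(a\,e^{\,g-\sigma(g|_U)}\big)\Big],\tag{1}$$
with $g/u$ in place of $g$ for local type. The exponential acts on $a$ by a finite sum. The chain $\xi_i$ consists of a generic point of $\tilde X$ and the generic point of $E_i$. The map $\delta_{\xi_i}$ is the coboundary of the residue complex of [Y]; it takes the polar part along $E_i$.

### New results

Call $g\in O$ **admissible at $x$** if $dg(x)=0$ and, over some neighbourhood of $x$, every critical point of $g\circ f|_{E_I}$ lies over $x$, for every $I\neq\emptyset$. A general quadratic form in local parameters at $x$ is admissible (§4).

**Theorem A (arbitrary singularities).** *Let $g$ be admissible at $x$, and let $G$ be of local type. Then $H^{m+1}_E(\tilde X,G)$ is finite-dimensional over $K$, and for $a\in M^\circ_x$,*
$$a\in L_x\iff T(ah)=0\ \text{ for all }h\in\mathcal O_{Y,x}.$$
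*More generally, every $\mathcal D_{Y,x}$-module $N$ with $L_x\subset N\subset M_x^\circ$ is given by*
$$N=\{a\in M_x^\circ:\ T(ah)\in \operatorname{span}_K T(N)\ \text{ for all }h\in\mathcal O_{Y,x}\}.$$

If $X$ is a curve, then $g=0$ is admissible, and by (1) the first equivalence is Yekutieli's theorem. The next result extends Vilonen's period criterion, in the algebraic setting.

**Theorem B (global form).** *Fix a closed embedding $Y\subset\mathbb A^r$. For $q$ in a nonempty Zariski open set of quadratic forms on $\mathbb A^r$, the conclusions of Theorem A hold for $G=Oe^q$, with global sections in place of stalks.*

*If $k=\mathbb C$, then for such $q$ a section $a\in M^\circ$ lies in $L$ if and only if*
$$\int_\Gamma\rho(ah)=0$$
*for all $h\in O$ and all rapid decay $m$-cycles $\Gamma$ on $U$ whose rapid decay homology class vanishes in $\tilde X$. The integrand includes the factor $e^q$.*

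Now suppose $Z=\{x\}$ and take $G=O$, with no twist. Put $\mathcal K(x)=H^n_x(\omega_Y)$, with its Grothendieck residue $\operatorname{Res}_x:\mathcal K(x)\to k(x)$. Yekutieli asked which geometric data determine the quotient map $M\to M/L$, and whether it is a sum of "residues" along chains in a resolution. Using ordinary de Rham cohomology, put
$$V=\ker\big(H^{m+1}_E(\tilde X)\to H^{m+1}(\tilde X)\big).$$

**Proposition C.** *The space $V$ is naturally a $k(x)$-vector space, and there is an exact sequence of $D$-modules*
$$0\to L\to M^\circ\xrightarrow{\ \mathbf T\ }V\otimes_{k(x)}\mathcal K(x)\to0,\qquad(1\otimes\operatorname{Res}_x)\circ\mathbf T=T .$$

Over $\mathbb C$, the space $V$ is $H^m$ of the link, and the abstract description of $M^\circ/L$ is known from the Riemann–Hilbert correspondence. We need the explicit map for the question about chains.

Keep $Z=\{x\}$, and let $k=\mathbb C$, $X$ integral and $m\ge2$, so that $M^\circ=M$. A *chain* will mean a saturated chain of points $\xi=(x_0,\dots,x_\ell)$, with $\ell\geq 1$, on any proper birational model of $X$, starting at the generic point. It is a *flag* if $\ell=m$. Each chain has a Parshin residue on de Rham cohomology [Y, §6],
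$$\operatorname{Res}_\xi:H^m(\mathbb C(X))\to H^{m-\ell}(\mathbb C(x_\ell)).$$
Put
$$M_{\rm ch}=\{a\in M:\operatorname{Res}_\xi\rho(ah)=0\text{ for all }h\in O\text{ and all chains }\xi\},$$
and define $M_{\rm fl}$ in the same way using only flags. For curves, Yekutieli's theorem says that the corresponding modules both equal $L$.

Let $\Delta$ be the dual complex of $E$. Identify $H_E^{m+1}(\tilde X)$ with $H_{m-1}(E,\mathbb C)$. Let $V'\subset V$ consist of the classes supported on a closed algebraic subset of $E$ of dimension at most $m-2$.

**Theorem D (residues along chains).** *We have $L\subset M_{\rm ch}\subset M_{\rm fl}$, and the following hold.*

1. *$M_{\rm ch}/L\cong V'\otimes\mathcal K(x)$. In particular $M_{\rm ch}=L$ for surfaces.*
2. *$M/M_{\rm fl}\cong H_{m-1}(\Delta,\mathbb C)\otimes\mathcal K(x)$. Thus flags cut out $L$ exactly when $\dim V=b_{m-1}(\Delta)$. In that case $T$ is a sum of residues along flags of strata of $E$.*
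3. *For the cone over a smooth plane cubic, $L\neq M=M_{\rm fl}$.*
4. *For each $m\ge3$ there is an isolated singularity with $L\ne M=M_{\rm ch}$, such that no nonzero $D$-linear map $M\to\mathcal K(x)$ extends $D$-linearly to the stalk of $M$ at the generic point of $X$.*

Yekutieli's maps for curves are $D$-linear maps defined on that generic stalk. Part 4 therefore excludes every notion of residue along a chain that has this property.

**Methods.** We find coefficients $G$ for which de Rham cohomology is exact and faithful on the modules involved. The global argument (Lemma 6) is an idea of Bernstein; see [AGM, §3]. Lemma 5 is a formal local analogue, suggested by the description of vanishing cycles by twisted de Rham complexes [SS] and by techniques of [KS]. Unlike Yekutieli's proof for curves, ours uses the decomposition theorem.

## 2. Construction of the residue map

We use the standard formalism of algebraic $\mathcal D$-modules [HTT], including Kashiwara's equivalence and preservation of holonomicity by direct images. We also use two theorems about a projective map $f:W\to Y$ of smooth varieties.

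- **Decomposition** ([BBD, 6.2.5] and the Riemann–Hilbert correspondence). Over $\mathbb C$, the module $H^0f_+\omega_W$ is semisimple.
- **Kashiwara's estimate** [Ka, Theorem 4.2]. If $P$ is coherent and $(y,\lambda)\in\operatorname{Char}H^if_+P$, then $(w,df_w^*\lambda)\in\operatorname{Char}P$ for some $w\in f^{-1}(y)$.

Apply $f_+$ to the exact sequence
$$0\to\omega_{\tilde X}\to\omega_{\tilde X}(*E)\to\omega_{\tilde X}(*E)/\omega_{\tilde X}\to0 .$$
This gives a triangle $C_0\to C_1\to C_2\xrightarrow{+1}$ with holonomic cohomology. The complex $C_1$ is the direct image of $\omega_U$ under the immersion $U\to Y$. Hence it has no negative cohomology, and $H^0C_1=M^\circ$. The modules $H^iC_2$, and $H^iC_1$ for $i>0$, are supported on $Z$.

**Lemma 1.** *The kernel of $M^\circ\to H^0C_2$ is $L$.*

*Proof.* The kernel $L'$ is the image of $H^0C_0$, and it agrees with $M$ off $Z$. We claim that $L'$ has no nonzero quotient supported on $Z$.

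Over $\mathbb C$, the module $L'$ is semisimple. Such a quotient would embed in $M^\circ$, which has no nonzero sections supported on $Z$. For general $k$, the data and such a quotient would be defined over a finitely generated subfield. Embedding that subfield in $\mathbb C$ proves the claim, because direct images commute with field extension.

By Kashiwara's equivalence, $L$ agrees with $M$ off $Z$. So $L'/(L'\cap L)$ is supported on $Z$, and hence $L'\subset L$. Minimality of $L$ gives equality. ∎

Write $\Phi(P)=P\otimes_DG$ and $\mathbf L\Phi(C)=C\otimes^{\mathbf L}_DG$. Since $G$ is $O$-flat, the projection formula gives
$$\mathbf L\Phi(f_+P)=R\Gamma\big(\tilde X,\ P\otimes^{\mathbf L}_{\mathcal D_{\tilde X}}f^*G\big).$$
Applying $H^0\mathbf L\Phi$ to the triangle therefore gives
$$H^m(\tilde X,G)\to H^m(U,G)\xrightarrow{\ \partial\ }H_E^{m+1}(\tilde X,G).$$

For a bounded complex $C$, right exactness gives $H^0\mathbf L\Phi(\tau_{\le0}C)=\Phi(H^0C)$. We obtain a natural map
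$$\varepsilon_C:\Phi(H^0C)\to H^0\mathbf L\Phi(C).$$
If $\operatorname{Tor}^D_j(H^iC,G)=0$ for all $i,j>0$, then $\mathbf L\Phi(\tau_{\geq1}C)$ lies in degrees $\ge1$. In that case $\varepsilon_C$ is bijective.

The *Leray residue* is $\rho(a)=\varepsilon_{C_1}(a\otimes\mathbf e)$. By naturality,
$$T(a)=\varepsilon_{C_2}(\bar a\otimes\mathbf e),\tag{2}$$
where $\bar a$ is the class of $a$ in $M^\circ/L\subset H^0C_2$. In particular $T(L)=0$, for every $g$. For local type, $\mathbf L\Phi$ depends only on the stalk at $x$, so the same formulas define $T$ on $M^\circ_x$.

**Lemma 2.** *If $U$ is affine with trivial conormal bundle, then formula (1) holds.*

*Proof.* First take $G=Oe^g$. Write $\sigma g=\sigma(g|_U)$, and put
$$\rho'(a)=[\operatorname{Res}_\sigma(ae^{g-\sigma g})]\in H^m(U,G).$$
We show that $\rho'=\rho$.

By Kashiwara's equivalence, $M^\circ$ is generated over $D$ by the elements
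$$a_\alpha=[\sigma(\alpha)\wedge ds_1\cdots ds_c/s_1\cdots s_c],\qquad\alpha\in\Omega^m(U).$$
Also $D=O+\sum_\theta D(\theta-\theta(g))$, where $\theta$ runs over the vector fields on $Y$. So $M^\circ$ is spanned by the $a_\alpha$ and by elements of the form $a(\theta-\theta(g))$.

Both $\rho$ and $\rho'$ send $a_\alpha$ to $[\alpha]$. The map $\rho$ kills $a(\theta-\theta(g))$, because $(\theta-\theta(g))\mathbf e=0$. For $\rho'$, Cartan's formula gives
$$e^{g-\sigma g}\cdot a(\theta-\theta(g))=-(d+d\sigma g)\big(e^{g-\sigma g}\iota_\theta a\big).$$
Derivatives in the $s_j$ have zero residue. Hence $\operatorname{Res}_\sigma$ of the right side lies in $(d+dg)\Omega^{m-1}(U)$. Thus $\rho'=\rho$.

Now compute $\partial$ with the Cousin resolution of the twisted de Rham complex of $\tilde X$. A form $\alpha\in\Omega^m(U)$ is a cochain at the generic points, and its coboundary is $\pm\sum_i\delta_{\xi_i}\alpha$. This proves (1).

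For local type, apply the same argument over $k[u^{\pm1}]$ to $g/u$, and then use the map $O[u^{\pm1}]e^{g/u}\to G$. ∎

## 3. A formal criterion

When $G$ is of local type, we now replace $O$, $D$ and all modules by their stalks at $x$.

Call a finitely generated right $D$-module **good** if each of its subquotients $P$ satisfies the following two conditions.

- **(G1)** $\operatorname{Tor}^D_j(P,G)=0$ for $j>0$, and $\dim_K\Phi(P)<\infty$.
- **(G2)** If $P=pD$ and $ph\otimes\mathbf e=0$ in $\Phi(P)$ for all $h\in O$, then $P=0$.

**Proposition 3.** *Suppose all $H^iC_2$ are good. Then $H^{m+1}_E(\tilde X,G)$ is finite-dimensional and contains $\Phi(M^\circ/L)$. Every submodule $N$ with $L\subset N\subset M^\circ$ satisfies*
$$N=\{a:\ T(ah)\in\operatorname{span}_KT(N)\text{ for all }h\in O\}.$$

*Proof.* By (G1), the map $\varepsilon_{C_2}$ is bijective and $\Phi$ is exact on subquotients of $H^0C_2$. Lemma 1 gives inclusions of finite-dimensional spaces
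$$\Phi(N/L)\subset\Phi(M^\circ/L)\subset\Phi(H^0C_2)=H_E^{m+1}(\tilde X,G).$$
By (2), $T(N)\subset\Phi(N/L)$.

Suppose $T(ah)\in\operatorname{span}_KT(N)$ for all $h$, and let $p$ be the class of $a$ in $M^\circ/N$. Then $ph\otimes\mathbf e=0$ in $\Phi(M^\circ/N)$ for all $h$. The map $\Phi(pD)\to\Phi(M^\circ/N)$ is injective, so the same holds in $\Phi(pD)$. By (G2), $p=0$. The other inclusion is clear. ∎

To prove goodness we use the following standard fact about connections.

**Lemma 4.** *Let $S$ be $k[y]$ or $\kappa[[y]]((u))$, where $y$ is a finite set of variables and $\kappa$ is a field of characteristic zero. Let $Q$ be a finitely generated $S$-module with additive operators $\nabla_j$ such that*
$$\nabla_j(ps)=\nabla_j(p)s+p\,\partial s/\partial y_j\qquad(p\in Q,\ s\in S).$$
*Then $Q$ is projective of constant rank. Hence its Koszul complex on $y$ has homology only in degree $0$. That homology is finite-dimensional over the field $S/(y)$, and is nonzero if $Q\neq0$.*

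*Proof.* Over the dual numbers, $1+\epsilon\nabla_j$ is an automorphism of $Q[\epsilon]$, semilinear for $1+\epsilon\,\partial/\partial y_j$. Fitting ideals commute with base change, so those of $Q$ are stable under every $\partial/\partial y_j$.

A nonzero stable ideal is the unit ideal. This is clear for $k[y]$. In the other case, the ideal contains an element of $\kappa[[y,u]]$ that is nonzero modulo $u$, and some iterated $y$-derivative of that element is a unit.

So every Fitting ideal of $Q$ is $0$ or $S$, which means that $Q$ is projective of constant rank. The rest follows because $y$ is a regular sequence in $S$. ∎

## 4. Proof of Theorem A

**Lemma 5.** *Let $G$ be of local type, with $dg(x)=0$. Let $P$ be a finitely generated right $\mathcal D_{Y,x}$-module whose characteristic variety meets the graph of $dg$ at most in $(x,0)$. Then $P$ is good.*

*Proof.* The hypothesis passes to subquotients, so it suffices to check (G1) and (G2) for $P$ itself. Put $\kappa=k(x)$. Choose local parameters $t_1,\dots,t_n$, with dual vector fields $\partial_i$.

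*Step 1: a formal Weyl algebra.* Let
$$\mathcal R=\bigoplus_jF_jD\,u^j=O[u]\langle\zeta_1,\dots,\zeta_n\rangle,\qquad\zeta_i=u\partial_i,$$
be the Rees ring of the order filtration. It maps to $\mathcal A=\kappa[[t,\zeta,u]]$, with product
$$a\circ b=\sum_\alpha\frac{u^{|\alpha|}}{\alpha!}\,\partial_\zeta^\alpha a\ \partial_t^\alpha b .$$
The element $u$ is a central non-zero-divisor, $\mathcal A$ is $u$-adically complete, and $\mathcal A/u=\kappa[[t,\zeta]]$. Hence $\mathcal A$ is noetherian and $u$ lies in its Jacobson radical.

Put $y_i=\zeta_i-\partial_i(g)$. These elements commute, have no constant term, and satisfy $[y_i,t_j]=u\delta_{ij}$. Every element of $\mathcal A$ is uniquely a series $\sum b_\alpha(t,u)y^\alpha$: this holds modulo $u$, and then follows by completeness.

Consequently the Koszul complex of right multiplication by the $y_i$ is a free left resolution of $\mathcal A/\sum\mathcal Ay_i=\kappa[[t,u]]$. After inverting $u$, the operator $\partial_i$ acts on this quotient by $b\mapsto\partial_i(b)+b\,\partial_i(g)/u$. Thus
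$$\mathcal A[1/u]\Big/\sum_i\mathcal A[1/u]\,y_i=G,\qquad 1\mapsto\mathbf e.\tag{3}$$

*Step 2: completing $P$.* Choose a good filtration on $P$, and a resolution $\mathcal F_\bullet$ of its Rees module by finite free $\mathcal R$-modules. The Rees module has no $u$-torsion, so $\mathcal F_\bullet/u$ resolves $\operatorname{gr}P$ over $O[\zeta]$. Since $\kappa[[t,\zeta]]$ is flat over $O[\zeta]$, the complex $(\mathcal F_\bullet\otimes_{\mathcal R}\mathcal A)/u$ has no higher homology.

The long exact sequence for multiplication by $u$, together with Nakayama's lemma, shows that $\mathcal F_\bullet\otimes_{\mathcal R}\mathcal A$ has no higher homology. It also shows that its zeroth homology $\mathcal P$ has no $u$-torsion. Therefore
$$P\otimes_D^{\mathbf L}\mathcal A[1/u]=\mathcal P[1/u],\qquad\mathcal P/u\mathcal P=\operatorname{gr}P\otimes_{O[\zeta]}\kappa[[t,\zeta]].$$
By (3), $\mathbf L\Phi(P)$ is the Koszul complex of $y$ on $\mathcal P[1/u]$.

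*Step 3: proof of (G1).* The equations $y=0$ define the graph of $dg$. By hypothesis, $\mathcal P/\mathcal P(u,y)$ is therefore finite-dimensional over $\kappa$. By the complete form of Nakayama's lemma, $\mathcal P/u\mathcal P$ is finitely generated over $\kappa[[y]]$.

The submodule $J=\bigcap_ju^j\mathcal P$ satisfies $J=uJ$, because $\mathcal P$ has no $u$-torsion. Hence $J=0$ by Nakayama's lemma. Lifting generators and approximating $u$-adically now shows that $\mathcal P$ is finitely generated over $\kappa[[y,u]]$.

For $s\in\kappa[[y,u]]$ we have $st_j-t_js=u\,\partial s/\partial y_j$. So Lemma 4 applies to $\mathcal P[1/u]$, with $\nabla_j$ equal to right multiplication by $t_j/u$. This proves (G1). It also shows that $\Phi(P)=0$ implies $\mathcal P=0$.

*Step 4: proof of (G2).* Let $P=pD$, and use the filtration $pF_jD$. The module $\mathcal P/\mathcal P(y)$ is finitely generated over $\kappa[[u]]$. Its reduction modulo $u$ is a finite-dimensional cyclic $\kappa[[t]]$-module generated by $p$. By Nakayama's lemma, the elements $pt^\alpha\otimes\mathbf e$ span $\Phi(P)$ over $K$.

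If they all vanish, then $\mathcal P=0$, so the completion of $\operatorname{gr}P$ at $(x,0)$ is zero. But $\operatorname{gr}P$ is the quotient of $O[\zeta]$ by a homogeneous ideal, and every proper homogeneous ideal lies in the maximal ideal of $(x,0)$. Hence $P=0$. ∎

*Proof of Theorem A.* The characteristic variety of $\omega_{\tilde X}(*E)/\omega_{\tilde X}$ is the union of the conormal bundles of the $E_I$, $I\ne\emptyset$. Suppose $(y,dg(y))\in\operatorname{Char}H^iC_2$. By Kashiwara's estimate, some $g\circ f|_{E_I}$ has a critical point over $y$. Near $x$, admissibility forces $y=x$.

By Lemma 5, all the stalks $(H^iC_2)_x$ are good. Proposition 3 now gives the theorem, the first equivalence being the case $N=L_x$. ∎

*Existence of admissible functions.* Shrink $Y$ so that the local parameters $t_i$ are regular and have $x$ as their only common zero. The products $t_it_j$ have no common zero on $E_I\setminus f^{-1}(x)$. By Bertini's theorem, for a general $g=\sum c_{ij}t_it_j$, zero is not a critical value of $g\circ f$ on any of these sets.

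By generic smoothness there are only finitely many other critical values. Removing their fibres from $Y$ leaves a neighbourhood of $x$ as required.

**Example: the twist is necessary.** Let $X\subset\mathbb A^3$ be the Whitney umbrella $F=z_1^2-z_2^2z_3=0$. Let $Z$ be the $z_3$-axis and $x$ the origin. Take $\tilde X=\mathbb A^2$ and $f(s,v)=(sv,s,v^2)$, so that $E=\{s=0\}$.

The function $g=z_3^2$ restricts to $v^4$ on $E$, so it is admissible. We have
$$H^3_E(\tilde X,G)=k[[v]]((u))\,dv\ \big/\ (d+4u^{-1}v^3dv)\,k[[v]]((u)),$$
with basis $dv,\ v\,dv,\ v^2dv$.

The section $a=[dz_1dz_2dz_3/F]$ has residue $\pm ds\,dv/s$ on $U$. Thus
$$T(ah)=\pm[h(0,0,v^2)\,dv],$$
and $a\notin L_x$. For $g=0$, however, the target of $T$ is zero, for both local and global type. So the untwisted versions of Theorems A and B are false.

## 5. Proof of Theorem B

**Lemma 6.** *Let $\iota:Y\to\mathbb A^r$ be a closed embedding and $P$ a holonomic right $D$-module. For $q$ in a nonempty open set of quadratic forms, $P$ is good for $G=Oe^q$.*

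*Proof.* Let $z_i$ be the coordinates on $\mathbb A^r$. Give the Weyl algebra the Bernstein filtration, in which $z_i$ and $\partial_i$ have degree one. Let $\Sigma\subset\mathbb A^{2r}$ be the support of $\operatorname{gr}\iota_+P$ for a good filtration. It is a cone of dimension at most $r$.

Consider the pairs $(q,[z:\zeta])$ with $[z:\zeta]\in\mathbb P(\Sigma)$ and $\zeta=dq(z)$. There are none with $z=0$. For fixed $z\neq0$, the equation imposes $r$ independent conditions on $q$. Since $\dim\mathbb P(\Sigma)\le r-1$, the forms $q$ that occur make up a proper closed subset.

Choose $q$ outside this subset. Then the graph of $dq$ meets $\Sigma$ at most in $0$. This condition passes to subquotients of $P$, so it suffices to check (G1) and (G2) for $P$.

Put $y_i=\partial_i-\partial q/\partial z_i$. The quotient of $\operatorname{gr}\iota_+P$ by the symbols of the $y_i$ is finite-dimensional. By graded Nakayama, $\iota_+P$ is finitely generated over $k[y]$. Since $[y_i,z_j]=\delta_{ij}$, Lemma 4 applies with $\nabla_j$ equal to right multiplication by $z_j$.

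By the projection formula, $\mathbf L\Phi(P)$ is the Koszul complex of $y$ on $\iota_+P$. This proves (G1), and shows that $\Phi(P)=0$ only if $P=0$. If $P=pD$, the elements $ph\otimes\mathbf e$ span $\Phi(P)$, because $G=O\mathbf e$. This proves (G2). ∎

Apply Lemma 6 to $\bigoplus_iH^iC_2$, and then apply Proposition 3. This proves the first part of Theorem B.

For the second part, let $W$ be $U$ or $\tilde X$. Its rapid decay homology is
$$H_m^{\rm rd}(W)=H_m\big(W(\mathbb C),\{\operatorname{Re}q\le-R\};\mathbb C\big),\qquad R\gg0 .$$
Integration is a perfect pairing of this group with $H^m(W,G)$, and it is natural in $W$ [HR, Hi, FJ].

Now $T(ah)=0$ if and only if $\rho(ah)$ comes from $H^m(\tilde X,G)$. By duality, this holds if and only if $\rho(ah)$ annihilates the kernel of $H^{\rm rd}_m(U)\to H_m^{\rm rd}(\tilde X)$. ∎

## 6. Isolated singularities

In this section $Z=\{x\}$ and $G=O$.

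### Proof of Proposition C

By Kashiwara's equivalence, a holonomic module $P$ supported at $x$ has the form $W\otimes_{k(x)}\mathcal K(x)$, with $W$ finite-dimensional. The module $\mathcal K(x)$ is free of rank one over $k(x)[\partial_1,\dots,\partial_n]$. Hence $\mathbf L\Phi(P)=W$, and the map $P\to\Phi(P)$ is $1\otimes\operatorname{Res}_x$. In particular such modules are good.

It follows that
$$M^\circ/L\cong\Phi(M^\circ/L)\otimes_{k(x)}\mathcal K(x).$$
By Proposition 3 and (2), $\Phi(M^\circ/L)$ is identified with $T(M^\circ)\subset H_E^{m+1}(\tilde X)$.

The modules $H^iC_1$, $i>0$, are supported at $x$. So $\varepsilon_{C_1}$ is bijective and $\rho$ is surjective. Therefore $T(M^\circ)=\operatorname{im}\partial=V$. ∎

We record two consequences. First,
$$V=H^m(U)/\operatorname{im}H^m(\tilde X).$$
Second, for a $k(x)$-subspace $W\subset V$,
$$\{a:\ T(ah)\in W\text{ for all }h\in O\}=\mathbf T^{-1}\big(W\otimes\mathcal K(x)\big).\tag{4}$$

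### Proof of Theorem D

We use three standard facts.

- **Parshin residues** ([Y0, §4.1], [Y, §6]). On cohomology, $\operatorname{Res}_\xi$ is a finite sum of maps $\operatorname{Tr}\circ\,\partial_{v_\ell}\circ\dots\circ\partial_{v_1}$. Here $v_1$ is a divisorial valuation of $\mathbb C(X)$ centred at $x_1$, each later $v_j$ is a divisorial valuation of the preceding residue field, and $\partial_v$ is the usual residue along a divisor.
- **Bloch–Ogus** [BO, Theorem 4.2]. Let $W$ be a smooth variety. A class in $H^m(\mathbb C(W))$ with zero residue along every prime divisor of $W$ extends to a Zariski neighbourhood of each point of $W$.
- **Deligne** [De, §3.2]. Let $W$ be smooth of dimension $m\ge2$, with a simple normal crossing compactification. The $m$-fold residues identify $\operatorname{Gr}^W_{2m}H^m(W)$ with $H_{m-1}$ of the dual complex of the boundary. There are no higher weights.

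*Part 1.* Let $\Sigma\subset E$ be closed, of dimension at most $m-2$, and contain $\operatorname{Sing}E$. There is an exact sequence
$$H_{m-1}(\Sigma)\to H_{m-1}(E)\to H^{m-1}(E\setminus\Sigma).$$
Passing to the limit over $\Sigma$ gives
$$V'=\ker\Big(V\to\bigoplus_iH^{m-1}(\mathbb C(E_i))\Big).$$
So for $\alpha\in H^m(U)$, we have $\partial\alpha\in V'$ if and only if $\operatorname{Res}_{\xi_i}\alpha=0$ for all $i$.

Suppose these conditions hold. Then $\alpha$ has zero residue along every prime divisor of $\tilde X$. Let $v$ be a divisorial valuation with a centre on $X$. By properness, it has a centre on $\tilde X$. By Bloch–Ogus, the generic class of $\alpha$ extends to a neighbourhood $W$ of that centre.

Pull the extension back to a smooth birational model of $W$ on which $v$ is a divisor. This shows that $\partial_v\alpha=0$. Hence $\operatorname{Res}_\xi\alpha=0$ for every chain $\xi$.

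Thus all chain residues factor through $V$, and their common kernel is $V'$. Formula (4) gives $L\subset M_{\rm ch}$ and the asserted isomorphism. If $m=2$, then $V'=0$, because a finite set has no first homology.

*Part 2.* Give $V$ the quotient mixed Hodge structure from $H^m(U)$. Restrictions, residues and traces are morphisms of mixed Hodge structures, with a Tate twist for each residue. So the residue along a flag induces a morphism $V\to\mathbb Q(-m)$. It therefore kills $W_{2m-1}V$.

Choose a smooth compactification of $\tilde X$ with simple normal crossing boundary $E_\infty$, and let $\Delta_\infty$ be its dual complex. Since $E$ is compact, the boundary of $U$ is the disjoint union $E\sqcup E_\infty$. By Deligne's description, the map $H^m(\tilde X)\to H^m(U)$ induces on $\operatorname{Gr}^W_{2m}$ the inclusion
$$H_{m-1}(\Delta_\infty)\to H_{m-1}(\Delta)\oplus H_{m-1}(\Delta_\infty).$$
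Exactness of $\operatorname{Gr}^W$ gives $V/W_{2m-1}V\cong H_{m-1}(\Delta)$.

Explicitly, the class of $\alpha\in H^m(U)$ maps to
$$\sum_p\operatorname{Res}_{\xi_p}(\alpha)\,[p].$$
Here $p$ runs over the $m$-fold points of $E$, the flag $\xi_p$ is a flag of strata ending at $p$, and $[p]$ is the correspondingly oriented simplex of $\Delta$.

So the common kernel of all flag residues on $V$ is exactly $W_{2m-1}V$, and (4) gives the asserted isomorphism. When this kernel is zero, the displayed sum with $\alpha=\rho(a)$ is $T(a)$.

*Parts 3 and 4.* Let $X$ be the affine cone over a smooth connected projective variety $B$ of dimension $m-1$, and let $Y$ be the ambient affine space. Take $\tilde X$ to be the total space of $\mathcal O_B(-1)$. Then $E=B$ and $\Delta$ is a point.

Under the Thom isomorphism, the map defining $V$ is cup product with minus the hyperplane class. Hence
$$V=H^{m-1}_{\rm prim}(B),$$
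in agreement with [HP]. For a smooth plane cubic, $\dim V=2$ and $H_1(\Delta)=0$. This proves part 3.

For part 4, take $B=\mathbb P^1\times\mathbb P^1\times C^{m-3}$ in its Segre embedding, where $C$ is a smooth plane cubic. For $m=3$, the cone is the quadric $z_1z_2=z_3z_4$.

Let $h_1,h_2$ be the point classes of the two projective lines, and let $\theta_j$ be a nonzero class in $H^1$ of the $j$th copy of $C$. Then
$$(h_1-h_2)\,\theta_1\cdots\theta_{m-3}$$
is a nonzero primitive class of degree $m-1$. So $L\neq M$.

Let $U'\subset U$ be the preimage of $\mathbb A^2\times(C\setminus\{\mathrm{pt}\})^{m-3}$. It is affine, and it has the homotopy type of a circle bundle over a complex of dimension $m-3$. Hence $H^m(U')=0$. Every class $\rho(a)$ therefore vanishes at the generic point, so $M_{\rm ch}=M$.

Finally, let $M'$ be the module of sections of $M$ with poles along $X\setminus U'$. It lies between $M$ and the generic stalk of $M$. Since $U'\to Y$ is an affine immersion, $M'$ is the full direct image of $\omega_{U'}$. Thus
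$$\Phi(M')=H^m(U')=0 .$$
A nonzero $D$-linear map $M'\to\mathcal K(x)$ would be surjective, because $\mathcal K(x)$ is simple. This is impossible, because $\Phi$ is right exact and $\Phi(\mathcal K(x))=\mathbb C$. Hence every $D$-linear map from the generic stalk to $\mathcal K(x)$ vanishes on $M$. ∎
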